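\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\sH}{\mathsf H}
\newcommand{\Db}{\mathcal D^{\mathrm b}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inner}{\mathbin{\lrcorner}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Perf}{Perf}
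\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\title{Derived equivalences and the singular decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huybrechts and Nieper-Wi\ss kirchen proved that the derived category recognises abelian varieties and irreducible symplectic manifolds among smooth projective varieties. We remove the smoothness assumption on both sides: every projective scheme derived equivalent to a symplectic variety is a symplectic variety with the same algebra of reflexive forms. In particular, being primitive symplectic is a derived invariant. The corresponding statement for the factors in the singular decomposition theorem is false. We show that the symmetric square of a general elliptic K3 surface with a section is derived equivalent to an irreducible symplectic fourfold, and that a quasi-\'etale quotient of an abelian threefold can be derived equivalent to an irreducible Calabi--Yau threefold.
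\end{abstract}

\maketitle

A \emph{symplectic variety} is a normal complex projective variety $X$ whose smooth locus carries a holomorphic symplectic form that extends to a resolution. It has rational singularities and trivial canonical sheaf \cite{Bea}. It is called \emph{primitive} if $H^1(X,\cO_X)=0$ and $H^2(X,\cO_X)\cong\CC$. The reflexive forms on a projective variety with rational singularities are the holomorphic forms on a resolution \cite{KS}, so their algebra is complex conjugate to $H^*(X,\cO_X)$.

A finite cover of normal varieties is \emph{quasi-\'etale} if it is \'etale in codimension one. A projective variety with rational singularities and trivial canonical sheaf is \emph{irreducible symplectic} if on each quasi-\'etale cover the algebra of reflexive forms is generated by a symplectic form. It is \emph{irreducible Calabi--Yau} if it has dimension at least three and all these algebras are generated by a volume form. These notions are due to Greb, Kebekus and Peternell, and they are the ones that occur in the singular decomposition theorem (see \cite{GKP,Dru,GGK,HP}).

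\begin{theorem}\label{thm:decomp}
A projective variety with rational singularities and trivial canonical sheaf has a quasi-\'etale cover which is a product of an abelian variety, of irreducible symplectic varieties and of irreducible Calabi--Yau varieties.
\end{theorem}

For smooth varieties, Huybrechts and Nieper-Wi\ss kirchen \cite{HNW} asked how much of this decomposition is seen by the derived category. Their main theorem says that a smooth projective variety derived equivalent to an abelian variety, or to an irreducible symplectic manifold, is of the same kind. Taelman \cite{Tae} and Leijnse \cite{Lei} compared the Hodge structures of derived equivalent symplectic manifolds. Abuaf gave a new proof of the theorem in \cite{AbuSig}, and he showed in \cite{AbuTwo} that a smooth derived partner of any projective symplectic manifold is symplectic, with the same cohomology algebra. These arguments use the multiplicative Hochschild--Kostant--Rosenberg isomorphism of a smooth variety. We address the singular case.

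\begin{question}\label{qu}
Let $X$ be as in Theorem \ref{thm:decomp}, and let $Y$ be a projective scheme with $\Db(X)\cong\Db(Y)$.
\begin{enumerate}
\item If $X$ is symplectic, or primitive symplectic, is the same true of $Y$?
\item If $X$ is irreducible symplectic, irreducible Calabi--Yau, or a quasi-\'etale quotient of an abelian variety, is the same true of $Y$?
\end{enumerate}
\end{question}

It is known that $Y$ is Gorenstein \cite{HLS,Bal}, and Konovalov \cite{Kon} compares the mixed Hodge numbers of several classes of singular partners of dimension at most four. We answer both parts of the question. The answer to the first is positive, with no restriction on the singularities of $X$ and without assuming $Y$ to be normal or even reduced (see Section \ref{sec:main}).

\begin{theorem}\label{thm:main}
Let $X$ be a symplectic variety and $Y$ a complex projective scheme with $\Db(X)\cong\Db(Y)$. Then $Y$ is a symplectic variety, and there is an isomorphism of graded algebras
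\[
H^*(X,\cO_X)\cong H^*(Y,\cO_Y).
\]
In particular, if $X$ is primitive symplectic, then so is $Y$.
\end{theorem}

This contains both cases of the theorem of Huybrechts and Nieper-Wi\ss kirchen (Remark \ref{rem:smooth}). For manifolds, primitive and irreducible symplectic mean the same, so one would like to replace the first word by the second. This cannot be done. In fact, the answer to the second part of the question is negative for all three types (see Section \ref{sec:ex}).

\begin{theorem}\label{thm:ex}\leavevmode
\begin{enumerate}
\item There is a quasi-\'etale quotient of an abelian threefold by $\mathfrak S_3$ which is derived equivalent to an irreducible Calabi--Yau threefold with simply connected smooth locus.
\item Let $S\to\PP^1$ be an elliptic K3 surface with a section and with integral fibres. Then the singular variety $\Sym^2S=(S\times S)/\mathfrak S_2$ is derived equivalent to an irreducible symplectic fourfold with simply connected smooth locus.
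\end{enumerate}
\end{theorem}

Thus the derived category determines neither the number of factors in Theorem \ref{thm:decomp}, nor their dimensions, nor their types. The quotients here are varieties, not stacks.

Theorem \ref{thm:main} is proved with two groups at the bottom of Hochschild homology. If $d=\dim X$, then $\HH_{-d}$ controls the singularities of $Y$, and $\HH_{2-d}$ produces the symplectic form. Three ideas are taken from Abuaf's work on the smooth case: the comparison of the algebras $H^*(\cO)$ through the image of a line bundle \cite{AbuHU}, the Hermitian form on $\HH_{2-d}$ \cite{AbuSig}, and the use of non-real multiples of an ample class \cite{AbuTwo}. In place of the ring $\HH^*$ we use the unipotent isometries defined by ample line bundles on the two sides. Theorem \ref{thm:ex} rests on the observation that a fibrewise Fourier transform can exchange two different ruled divisors.

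\section{Hochschild homology of singular varieties}

Here we fix notation and explain how to compute with functors on a singular variety by means of a resolution.

\subsection{Conventions}
Schemes are projective over $\CC$ and varieties are integral. Functors are $\CC$-linear and derived. One has $\Db(X)\cong\Db(Y)$ if and only if the dg categories $\Perf(X)$ and $\Perf(Y)$ of perfect complexes are quasi-equivalent (see \cite{LO} and \cite[Prop.\ 2.1]{Kon}). Functors between categories of perfect complexes will always be dg functors.

For a smooth variety $M$ and $x\in H^k(M,\CC)$ put $x^\vee=(\sqrt{-1})^kx$, and let
\[
\chi_M(x,y)=\int_Mx^\vee\, y\,\td(M).
\]

\subsection{Hochschild homology}\label{sec:HH}
The Hochschild homology $\HH_*(X)$ of $\Perf(X)$ is the hypercohomology of $\Delta^*\cO_\Delta$. It is functorial for dg functors, and the induced map is additive in exact triangles of functors \cite{Kel1,Kel2}. The complex $\Delta^*\cO_\Delta$ has top cohomology sheaf $\cO_X$, in degree zero. Hence
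\begin{equation}\label{eq:bottom}
\HH_{-d}(X)=H^d(X,\cO_X),\qquad d=\dim X.
\end{equation}
For $\cE$ perfect, an element $\varphi\in\Ext^k(\cE,\cE)$ has a class $[\varphi]\in\HH_{-k}(X)$, compatible with dg functors.

For smooth $M$, the Hochschild--Kostant--Rosenberg isomorphism identifies $\HH_{-k}(M)$ with $\bigoplus_{q-p=k}H^{p,q}(M)$, compatibly with pull-backs. We normalise it so that Chern characters are rational. The $(0,k)$-component of $[\varphi]$ is $\tr\varphi$, and $[\alpha\cdot\id_\cE]=\alpha\ch(\cE)$ for $\alpha\in H^k(M,\cO_M)$. A kernel of class $\kappa\in K_0(M_1\times M_2)$ acts by
\[
\kappa^H(x)=\pr_{2*}\bigl(\pr_1^*(x\td(M_1))\ch(\kappa)\bigr),
\]
see \cite{Cal} and \cite[Thm.\ 1.2]{MS}. In particular, $\kappa^H$ commutes with complex conjugation.

\subsection{Passing to a resolution}
Let $\rho\colon\wt X\to X$ be the disjoint union of projective resolutions of the components of $X_{\mathrm{red}}$. We write
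\[
P(X)=\rho^*H^*(X,\CC)\cong\bigoplus\nolimits_k\mathrm{Gr}^W_kH^k(X,\CC).
\]

\begin{lemma}\label{lem:pure}
One has $\rho^*\HH_*(X)\subset P(X)$.
\end{lemma}

\begin{proof}
Complete $X_0=\wt X$ to a smooth projective hypercover $X_\bullet\to X$. By the degeneration of the weight spectral sequence \cite[\S8]{Del}, $P(X)$ is the equaliser of the two maps $H^*(X_0)\to H^*(X_1)$. The two pull-backs of a Hochschild class coming from $X$ agree.
\end{proof}

The second part of the next lemma is related to the invariance of the index pairing on topological K-theory used in \cite{Kon}.

\begin{lemma}\label{lem:lift}
Let $F\colon\Perf(X)\to\Perf(M)$ be a functor, with $M$ smooth. There is a class $\kappa\in K_0(\wt X\times M)_\QQ$ such that $\HH_*(F)=\kappa^H\circ\rho^*$. If $X$ is a variety with rational singularities and $F$ is fully faithful, one can moreover arrange that
\[
\chi_M(\kappa^Hx,\kappa^Hy)=\chi_{\wt X}(x,y)\quad\text{for all }x,y\in P(X).
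\]
\end{lemma}

\begin{proof}
The functor $F$ has a kernel $K\in\Db(X\times M)$ by \cite{BNP}, and $\HH_*(F)$ depends linearly on $[K]\in G_0(X\times M)_\QQ$. Push-forward along a proper surjection is surjective on $G_0\otimes\QQ$. So we can write $[K]=(\rho\times\id)_*\kappa$, and the first assertion follows from the projection formula.

For the second, put $K^\sharp=\mathcal Hom(K,\pr_1^*\omega_X^\bullet)$. This is the kernel of $\cE\mapsto F(\cE^\vee)^\vee$. For two kernels let $K_1*K_2\in\Db(X\times X)$ be obtained by restricting $K_1\boxtimes K_2$ to the diagonal of $M$ and pushing forward. It is bounded because $M$ is smooth. Both operations are exact, and both commute with push-forward along $\rho$, by duality and base change. We have
\[
\mathrm{R}\!\Hom(F(\cE^\vee),F(\cE'))=\mathrm R\Gamma\bigl((K^\sharp*K)\otimes(\cE\boxtimes\cE')\bigr),
\]
so full faithfulness gives $K^\sharp*K\cong\cO_\Delta$. As $\rho_*\cO_{\wt X}=\cO_X$, the class $\kappa^\sharp*\kappa-[\cO_\Delta]$ on $\wt X\times\wt X$ has zero push-forward to $G_0(X\times X)_\QQ$. Apply the singular Riemann--Roch theorem \cite[Thm.\ 18.3]{Ful} and pair with $x^\vee\boxtimes y$, which comes from $X\times X$. This gives
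\[
\int_M(\kappa^\sharp)^H(x^\vee)\,\kappa^H(y)\td(M)=\int_{\wt X}x^\vee y\td(\wt X).
\]
Finally $(\kappa^\sharp)^H(x^\vee)=\kappa^H(x)^\vee$, because $\kappa^\sharp=\kappa^\vee\otimes\omega_{\wt X}[\dim X]$ and $\td^\vee=e^{-c_1}\td$.
\end{proof}

\section{The Hermitian structure of Hochschild homology}\label{sec:herm}

In this section $X$ and $Y$ are varieties of even dimension $d=2n>0$ with rational singularities and trivial canonical sheaf.

\subsection{The form}
Let $V(X)$ be the space of classes
\[
x=x_0+x_1+x_2\in P(X),\qquad x_p\in H^{p,\,d-2+p}(\wt X).
\]
Since $\rho_*c_1(\wt X)=0$, the form $Q(x,y)=(-1)^n\chi_{\wt X}(x,\bar y)$ on $V(X)$ is given by
\begin{equation}\label{eq:Q}
Q(x,y)=\int_{\wt X}\bigl(x_1\bar y_1-x_0\bar y_2-x_2\bar y_0-x_0\bar y_0\td_2(\wt X)\bigr).
\end{equation}
It is Hermitian. We shall use the subspace
\[
\sH(X)=\rho^*\HH_{2-d}(X)\subset V(X),
\]
see Lemma \ref{lem:pure}. It contains $T=T(X)=H^{d-2}(X,\cO_X)=H^{0,d-2}(\wt X)$. We write $\varepsilon\colon\sH(X)\to T$ for the projection $x\mapsto x_0$, and put $I=H^{2,d}(\wt X)$.

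Fix an ample line bundle $L$ on $X$, and let $N$ be multiplication by $h=\rho^*c_1(L)$. Tensoring with $L$ acts on $\sH(X)$ as $e^N$, so $N$ preserves $\sH(X)$. By \eqref{eq:Q} it is skew-adjoint. Put $T[N]=T+NT+N^2T$.

\begin{lemma}\label{lem:sign}\leavevmode
\begin{enumerate}
\item The form $Q$ is non-degenerate on $T[N]$ and negative definite on its orthogonal complement in $V(X)$. In particular, it is non-degenerate on $\sH(X)$.
\item One has $I=N^2T$, and the orthogonal complement of $I$ in $\sH(X)$ is $\ker\varepsilon$.
\item On $\sH(X)$ all Jordan blocks of $N$ have size one or three, $\im N^2=I$, and $Q(Nx,Nx)\ge0$ for all $x$. The form $Q$ is negative semi-definite on $\ker N$, and the isotropic vectors of $\ker N$ are those of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $h$ is represented by a semi-positive form which is positive on a dense open set. Hence $\int\tau\bar\tau h^2>0$ for $0\ne\tau\in T$. As $\dim I=\dim T$, we get $I=N^2T$. Now (2) and the non-degeneracy of $T[N]$ follow from \eqref{eq:Q}.

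By the Hodge--Riemann relations for a K\"ahler class on $\wt X$, the form $\int x_1\bar y_1$ on $H^{1,d-1}(\wt X)$ is non-degenerate, with positive index $\dim T$. It is positive definite on $hT$, hence negative definite on the complement of $hT$. If $x\perp T[N]$, then $x_0=0$ and $x_1\perp hT$. So $Q(x,x)<0$ unless $x_1=0$, in which case $x\perp T$ forces $x_2=0$. This proves (1).

A nilpotent skew-adjoint operator on a definite space is zero. So $N$ vanishes on $T[N]^\perp$, and $\ker N=I\oplus T[N]^\perp$. Together with $Q(Nx,Nx)=\int x_0\bar x_0h^2$ this gives (3).
\end{proof}

\subsection{The form under derived equivalence}
Let $\Phi\colon\Perf(X)\to\Perf(Y)$ be an equivalence.

\begin{proposition}\label{prop:isom}
The map $\HH_{2-d}(\Phi)$ descends to an isometry $\Phi^{\sH}\colon\sH(X)\to\sH(Y)$.
\end{proposition}

\begin{proof}
The composite $\Perf(X)\to\Perf(Y)\to\Perf(\wt Y)$ is fully faithful. By Lemma \ref{lem:lift}, $\HH_{2-d}(\Phi)$ descends to the surjection $\kappa^H\colon\sH(X)\to\sH(Y)$, which preserves $Q$. It is injective because $Q$ is non-degenerate.
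\end{proof}

Put $\cE=\Phi(\cO_X)$. As in \cite{AbuHU}, there is a homomorphism of graded algebras
\[
m_\Phi\colon H^*(Y,\cO_Y)\longrightarrow\Ext^*(\cE,\cE)\cong H^*(X,\cO_X).
\]
We compare it with the linear map $t_\Phi=\varepsilon\circ\Phi^{\sH}\colon T(X)\to T(Y)$.

\begin{lemma}\label{lem:t}
Up to a non-zero scalar, $t_\Phi$ is Serre dual to the degree two part of $m_\Phi$. If $X$ is symplectic and $t_\Phi$ is injective, then $m_\Phi$ is injective, $\rk\cE\neq0$, and $Y$ is symplectic.
\end{lemma}

\begin{proof}
By Section \ref{sec:HH} we have $t_\Phi(\tau)=\tr\Phi(\tau)$. Thus
\[
\alpha\cdot t_\Phi(\tau)=\tr\Phi\bigl(m_\Phi(\alpha)\cdot\tau\bigr)\quad\text{for }\alpha\in H^2(Y,\cO_Y).
\]
The trace $\Ext^d(\cE,\cE)\to H^d(Y,\cO_Y)$ is bijective, being dual to $\CC\to\Hom(\cE,\cE)$. This proves the first assertion.

Let $\sigma$ be a symplectic form on $X$. If $t_\Phi$ is injective, there is an $\alpha$ with $m_\Phi(\alpha)=\bar\sigma$. Then $\alpha^n\cdot\id_\cE\ne0$, so its trace $\rk(\cE)\alpha^n$ is non-zero. As $\rk\cE\ne0$, the trace shows that $m_\Phi$ is injective. The conjugate of $\alpha$ is a holomorphic two-form on $\wt Y$ with non-zero $n$-th power. Since $\omega_Y\cong\cO_Y$, this power has no zeros on the smooth locus of $Y$.
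\end{proof}

\section{Using $\HH_{-d}$}

To apply Section \ref{sec:herm} to an unknown partner, we first have to control its singularities.

\begin{lemma}\label{lem:rat}
Let $X$ be a variety of dimension $d$ with rational singularities and $\omega_X\cong\cO_X$. Then any projective scheme $Y$ with $\Db(X)\cong\Db(Y)$ is a variety with the same three properties.
\end{lemma}

\begin{proof}
Extend an equivalence $\Psi\colon\Perf(Y)\to\Perf(X)$ to quasi-coherent complexes. For any such complex $\cF$ on $Y$, Serre duality on $X$ gives
\[
\Hom(\cO_Y,\cF)^*\cong\Hom(\Psi\cF,\Psi\cO_Y[d])\cong\Hom(\cF,\cO_Y[d]).
\]
Hence $\omega_Y^\bullet\cong\cO_Y[d]$, and $Y$ is Gorenstein of pure dimension $d$ (cf.\ \cite{Bal}). By \eqref{eq:bottom}, the functor $\Perf(Y)\to\Perf(X)\to\Perf(\wt X)$ induces an isomorphism $H^d(Y,\cO_Y)\cong H^d(\wt X,\cO_{\wt X})=\CC$. In particular $H^0(Y,\cO_Y)=\CC$.

By Lemma \ref{lem:lift} this isomorphism factors through $H^d(\wt Y,\cO_{\wt Y})$. So for some component $\rho\colon Y_1\to Y$ of $\wt Y$ the pull-back on $H^d(\cO)$ is non-zero. Dually, the map $\Hom(\mathrm R\rho_*\cO_{Y_1},\cO_Y)\to\Hom(\cO_Y,\cO_Y)=\CC$ is non-zero, that is, $\cO_Y\to\mathrm R\rho_*\cO_{Y_1}$ splits. Then $\cO_Y$ is a direct summand of $\mathrm R^0\rho_*\cO_{Y_1}$, so $Y$ is integral and normal. It has rational singularities by Kov\'acs' splitting criterion \cite{Kov}.
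\end{proof}

\section{Using $\HH_{2-d}$}\label{sec:main}

Let $X$ be a symplectic variety of dimension $d=2n>0$ and $\Phi\colon\Perf(X)\to\Perf(Y)$ an equivalence. By Lemma \ref{lem:rat} and Proposition \ref{prop:isom} we may identify $\sH(X)$ and $\sH(Y)$ with a single Hermitian space $\sH$. We keep the notation $T,\varepsilon,I,N$ for $X$, and write $\varepsilon',I',N'$ for the objects attached to $Y$ and an ample line bundle on it.

In view of Lemma \ref{lem:t}, we want $\varepsilon'$ to be injective on $e^{kN}T$ for some integer $k$. As $\ker\varepsilon'=I'^\perp$, this means finding enough vectors in $I'$. They arise as limits of vectors of $I$ under $e^{sN'}$ for $s\to\infty$. The algebra $H^*(X,\cO_X)$ cuts $T$ into blocks, and it prevents limits that start in different blocks from running into each other.

\subsection{Blocks}
We need a standard refinement of Theorem \ref{thm:decomp}.

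\begin{lemma}\label{lem:cover}
There is a Galois quasi-\'etale cover $\pi\colon A\times Z\to X$, whose group $G$ acts diagonally, such that $A$ is abelian and $H^*(Z,\cO_Z)\cong\bigotimes_j\CC[s_j]/(s_j^{n_j+1})$ with $\deg s_j=2$.
\end{lemma}

\begin{proof}
Calabi--Yau factors carry no one-forms or two-forms. So Theorem \ref{thm:decomp} gives a cover $A_0\times Z_0$, with $Z_0$ a product of irreducible symplectic varieties. Every further quasi-\'etale cover is dominated by a product of covers of the factors, and so has the same algebra $H^*(\cO)$.

Let $X_1\to X$ be the Galois closure and $A$ the Albanese variety of $X_1$. By \cite[Thm.\ 8.3]{Kaw}, the Albanese map becomes a projection $A\times Z\to A$ after base change along multiplication by a suitable integer. Automorphisms of $X_1$ lift to this base change, so $A\times Z\to X$ is Galois. Comparing the algebras $H^*(\cO)$ gives $\dim A=\dim A_0$ and $H^*(\cO_Z)\cong H^*(\cO_{Z_0})$. Thus $Z$ is symplectic without one-forms. It therefore has no vector fields, and all automorphisms of $A\times Z$ are diagonal.
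\end{proof}

Put $U=H^1(A,\cO_A)$, so that
\[
H^2(X,\cO_X)=\bigl(\textstyle\bigwedge^2U\bigr)^G\oplus H^2(Z,\cO_Z)^G.
\]
The group $G$ permutes the lines $\CC s_j$ and fixes the class $\bar\sigma$, whose coordinates along these lines are all non-zero. So each orbit contributes one invariant line. Write $U=\bigoplus_RR\otimes U_R$, with $R$ irreducible. Then $(\bigwedge^2U)^G$ is a direct sum of spaces
\begin{equation}\label{eq:types}
\textstyle\bigwedge^2U_R,\qquad \mathrm S^2U_R,\qquad U_R\otimes U_{R^*},
\end{equation}
for $R$ orthogonal, for $R$ symplectic, and for pairs $R\not\cong R^*$, respectively. As $\bar\sigma$ is non-degenerate, $\dim U_R$ is even in the first case and equals $\dim U_{R^*}$ in the last.

We call these lines and spaces the \emph{blocks} of $H^2(X,\cO_X)$, and write $T=\bigoplus_iT_i$ for the Serre dual decomposition. A block is \emph{large} if its dimension exceeds one. Note that a primitive symplectic variety has no large block.

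The polynomial $x\mapsto x^n$ on $H^2(X,\cO_X)$ is a product of positive powers of irreducible polynomials $f_i$, one on each block. Each $f_i$ is a linear form, a Pfaffian or a determinant. Let $\mathrm{Str}$ be the identity component of the group of linear maps preserving $x^n$ up to a scalar. It preserves each $f_i$ up to a scalar. The translations leaving $f_i$ invariant form the sum of the other blocks, so $\mathrm{Str}$ preserves every block.

\subsection{The group generated by two polarisations}\label{sec:group}
Let $\Gamma$ be the group of isometries of $\sH$ generated by all $e^{sN}$ and $e^{sN'}$ with $s\in\RR$. It is the increasing union of the images of the polynomial maps
\begin{equation}\label{eq:words}
\RR^{2p}\longrightarrow\Gamma,\qquad (s_1,\dots,s_{2p})\longmapsto e^{s_1N}e^{s_2N'}\cdots e^{s_{2p}N'}.
\end{equation}
The integral points are Zariski dense, and their images are induced by autoequivalences of $\Perf(X)$. For $\gamma\in\Gamma$ put $t_\gamma=\varepsilon\gamma|_T$, and call $\gamma$ \emph{regular} if $t_\gamma$ is invertible. This is a Zariski open condition, satisfied at the origin.

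If a regular $\gamma$ is induced by an autoequivalence, then by Lemma \ref{lem:t} the transpose of $t_\gamma$ is a multiple of the degree two part of an automorphism of $H^*(X,\cO_X)$. It therefore preserves $x^n$ up to a scalar. By density and the irreducibility of the parameter spaces,
\begin{equation}\label{eq:str}
\text{the transpose of $t_\gamma$ lies in $\mathrm{Str}$ for every regular $\gamma\in\Gamma$.}
\end{equation}
Let $\sH_i$ be the span of $\Gamma\cdot T_i$. It is stable under $N$ and $N'$, and it is already spanned by the $\gamma T_i$ with $\gamma$ regular. Hence
\begin{equation}\label{eq:eps}
\varepsilon(\sH_i)=T_i.
\end{equation}

\begin{lemma}\label{lem:J}
For each $i$ there is a subspace $J_i\subset I'$ with the following properties.
\begin{enumerate}
\item It is orthogonal to $e^{kN}T_j$ for all $j\ne i$ and all $k$.
\item For all but finitely many integers $k$, no non-zero vector of $e^{kN}T_i$ is orthogonal to $J_i$.
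\end{enumerate}
\end{lemma}

\begin{proof}
Large blocks are treated in Appendix \ref{app}. Suppose here that $\dim T_i=1$.

The form $Q$ pairs $I$ and $T$ perfectly, so there is a non-zero $\beta\in I$ orthogonal to all $T_j$ with $j\ne i$. By \eqref{eq:eps} and Lemma \ref{lem:sign}(2), it is orthogonal to all $\sH_j$ with $j\neq i$. Let $\beta'$ be the last non-zero term of the sequence $\beta,N'\beta,N'^2\beta$. It is again orthogonal to these $\sH_j$, so $J_i=\CC\beta'$ satisfies (1).

The vector $e^{sN'}\beta$ is isotropic for all real $s$, hence so is its leading coefficient, which is a multiple of $\beta'$. As $N'\beta'=0$, Lemma \ref{lem:sign}(3) for $Y$ gives $\beta'\in I'$. By Lemma \ref{lem:sign}(1) for $X$, a non-zero isotropic vector is not orthogonal to $T[N]$. So if $\tau$ spans $T_i$, the polynomial $k\mapsto Q(e^{kN}\tau,\beta')$ is non-zero. This is (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
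Choose an integer $k$ for which Lemma \ref{lem:J}(2) holds for every $i$. Suppose that $\sum_ie^{kN}\tau_i$, with $\tau_i\in T_i$, lies in $\ker\varepsilon'=I'^\perp$. Pairing with $J_i$ shows that $\tau_i=0$. So $t_{\Phi_k}$ is injective for the equivalence $\Phi_k=\Phi(L^k\otimes-)$.

By Lemma \ref{lem:t}, $Y$ is symplectic and $m_{\Phi_k}$ embeds $H^*(Y,\cO_Y)$ into $H^*(X,\cO_X)$. We can now exchange $X$ and $Y$ and obtain an embedding in the other direction. Hence $m_{\Phi_k}$ is an isomorphism.
\end{proof}

\begin{remark}\label{rem:smooth}
Smoothness is a derived invariant, and a smooth primitive symplectic variety is simply connected \cite{Schw}. So Theorem \ref{thm:main} contains the symplectic case of the theorem in \cite{HNW}. If $X$ is abelian, multiply both sides by an elliptic curve if necessary to make the dimension even. One gets $\omega_Y\cong\cO_Y$ and $h^1(Y,\cO_Y)=\dim Y$, so $Y$ is abelian.
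\end{remark}

\section{Using the McKay correspondence}\label{sec:ex}

Both examples of Theorem \ref{thm:ex} come from one mechanism. The perfect complexes on a quotient with transversal $A_1$-singularities are the equivariant complexes whose fibres do not contain the sign character. A fibrewise Fourier transform turns this condition into a condition along the rulings of a divisor in a crepant resolution. That divisor is not the exceptional one, and contracting it leaves a simply connected smooth locus.

\subsection{A criterion}
Let $M$ be a smooth variety on which a finite group $G$ acts, preserving a holomorphic volume form. Assume that all non-trivial stabilisers have order two and occur along a locus of pure codimension two. Let $q\colon\wt M\to M$ be the blow-up of this locus and $p\colon\wt M\to\cX=\wt M/G$ the quotient. Then $\cX\to M/G$ is a crepant resolution, and $q_*p^*\colon\Db(\cX)\to\Db_G(M)$ is an equivalence \cite{BKR}.

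Let $M'$ be a second $G$-variety of this kind, and let $\mathcal R$ be a $G$-linearised kernel on $M\times M'$ defining an equivalence $\Db(M)\cong\Db(M')$. It also defines an equivalence $\Db_G(M)\cong\Db_G(M')$ \cite{Plo}. For $x\in M'$ with non-trivial stabiliser $G_x$ put
\[
K_x=(p_*q^*\mathcal R_x)^-\in\Db(\cX),
\]
where $\mathcal R_x=\mathcal R|_{M\times\{x\}}$ and the superscript denotes the anti-invariant part for $G_x$.

\begin{proposition}\label{prop:crit}
Let $D\subset\cX$ be a smooth divisor meeting every exceptional curve of $\cX\to M/G$, and let $a\colon D\to D_0$ be a $\PP^1$-bundle. Assume the following.
\begin{enumerate}
\item There is a morphism $M/G\to\PP^r$ such that $a$ is a morphism over $\PP^r$. There is a relatively ample divisor on $M/G$ whose pull-back $\vartheta$ to $\cX$ has degree one on the fibres of $a$, and $2\vartheta|_D+K_D$ is the pull-back of a relatively ample divisor on $D_0$.
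\item There is a line bundle $\cL$ on $D$, of degree $-2$ on the fibres of $a$, such that for $\cF\in\Db(\cX)$ one has $H^*(\cF\otimes K_x)=0$ for all $x$ if and only if $a_*(\cF|_D\otimes\cL)=0$.
\end{enumerate}
Then there is a crepant birational morphism $c\colon\cX\to Y$ onto a normal projective variety which contracts exactly the fibres of $a$, and $\Db(Y)\cong\Db(M'/G)$.
\end{proposition}

\begin{proof}
Consider a curve in a fibre of $\cX\to\PP^r$. If it is not contained in $D$, both $\vartheta$ and $D$ have non-negative degree on it. If the degree of $\vartheta$ is zero, the curve is exceptional over $M/G$ and so meets $D$. For curves in $D$ we use $D|_D=K_D$ and (1). Altogether, $2\vartheta+D$ is relatively nef and big, and has degree zero exactly on the fibres $\ell$ of $a$. Since $K_\cX=0$, the relative base point free theorem yields $c$. The variety $Y$ has trivial canonical sheaf and canonical, hence rational, singularities.

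Let $\cF'\in\Db_G(M')$ correspond to $\cF\in\Db(\cX)$. By the projection formula, the anti-invariant part of the derived fibre $\cF'_x$ is $H^*(\cF\otimes K_x)$. By (2) and Lemma \ref{lem:desc}(1) below, $\Perf(M'/G)$ is therefore equivalent to the category of all $\cF$ with $H^*(\ell,\cF|_\ell(-2))=0$ for every $\ell$. This says that $\cF|_\ell$ is a sum of shifts of $\cO_\ell(1)$. By Lemma \ref{lem:desc}(2), tensoring with $\cO(-\vartheta)$ identifies this category with $\Perf(Y)$.
\end{proof}

\begin{lemma}\label{lem:desc}\leavevmode
\begin{enumerate}
\item Pull-back identifies $\Perf(M'/G)$ with the category of those $\cF\in\Db_G(M')$ for which every stabiliser $G_x$ acts trivially on the derived fibre $\cF_x$.
\item Pull-back identifies $\Perf(Y)$ with the category of those $\cF\in\Db(\cX)$ for which every $\cF|_\ell$ is a sum of shifts of $\cO_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
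Both pull-back functors are fully faithful, and the conditions are necessary. We must show that they make the (invariant) push-forward of $\cF$ perfect, with pull-back $\cF$. This can be checked over the completed local rings of $M'/G$ and $Y$.

In (1), the terms of the minimal equivariant free resolution at $x$ are $H^i(\cF_x)\otimes\widehat\cO_x$. If the action on $\cF_x$ is trivial, this complex descends.

In (2), shift $\cF$ so that the top cohomology sheaf $\cO_\ell^{\oplus e}$ of $\cF|_\ell$ is in degree zero. The conormal bundle $\mathcal N^*$ of $\ell$ is an extension of a trivial bundle by $\cO_\ell(2)$. Hence $H^1(\cF|_\ell\otimes\mathrm S^k\mathcal N^*)=0$ for all $k$. By the theorem on formal functions, the inclusion $\cO_\ell^{\oplus e}\to\cF|_\ell$ lifts to $\cO^{\oplus e}\to\cF$. The cone satisfies the same condition on $\ell$, with fewer summands. By induction $\cF$ is an iterated extension of shifts of $\cO$, and the claim follows.
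\end{proof}

The following observation will verify condition (1) of the proposition. On a geometrically ruled surface over an elliptic curve, let $\vartheta$ be an ample section and $K$ the canonical class. Then $2\vartheta+K$ is pulled back from the curve, and by adjunction its degree there is
\begin{equation}\label{eq:ruled}
(2\vartheta+K)\cdot\vartheta=\vartheta^2>0.
\end{equation}

\subsection{A quotient of an abelian threefold}\label{sec:three}

\begin{proof}[Proof of Theorem \ref{thm:ex}(1)]
Let $(E,o)$ and $C$ be elliptic curves, and put
\[
A=\{(x_1,x_2,x_3)\in E^3\mid x_1+x_2+x_3=0\}.
\]
The group $G=\mathfrak S_3$ acts by permutations on $A$ and on its dual $\hat A=E^3/E$. Let it act on $C$ as the group generated by $-1$ and a translation of order three. We take $M=A\times C$ and $M'=\hat A\times C$. Elements of order three act freely. A transposition preserves the volume form and fixes a union of curves. In particular $X=M'/G$ is a quasi-\'etale quotient of an abelian threefold. The kernel $\mathcal R$ is the Poincar\'e bundle on $M\times_CM'$, linearised by its rigidification along the zero section of $M$.

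Let $s=(12)$. Each orbit of points with non-trivial stabiliser contains a point fixed by $s$. It lies over one of the four fixed points $z\in C$ of $s$. Put $R=A\times\{z\}$. Then $q^*R=R'+\Xi$, where $R'\cong R$ is the strict transform and $\Xi$ is the exceptional divisor over the curve $\{x_1=x_2\}\times\{z\}$. The image $D_z=p(R')=A/s\cong\Sym^2E$ is a $\PP^1$-bundle over $E$ via $x_3$. Let $D$ be the union of the four $D_z$. It meets every exceptional curve.

To check (1), use the morphism $M/G\to C/G=\PP^1$, and let $\vartheta$ be the pull-back of a line in $A/G=|3o|=\PP^2$. The morphism $M/G\to\PP^2\times\PP^1$ is finite, which gives relative ampleness. A general pencil in $|3o|$ has exactly one member through each point $x_3$. So $\vartheta|_{D_z}$ is an ample section, and \eqref{eq:ruled} applies.

To check (2), note that the fixed points of $s$ on $\hat A=E^3/E$ are the classes of the points $(0,0,\xi)$. They correspond to the line bundles $\pr_3^*\xi$ with $\xi\in\Pic^0(E)$. For $x=(\pr_3^*\xi,z)$, the object $\mathcal R_x$ is the line bundle $\pr_3^*\xi$ on $R$, with the linearisation coming from the pull-back. Its pull-back by $q$ is a line bundle on $R'+\Xi$. Tensor it with
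\begin{equation}\label{eq:RXi}
0\to\cO_\Xi(-R')\to\cO_{R'+\Xi}\to\cO_{R'}\to0.
\end{equation}
The involution $s$ acts trivially on the first term, since $R'$ has an invariant local equation. Hence $K_x=a^*\xi\otimes\cL$ on $D_z$, where $\cL=(p_*\cO_{R'})^-$. Over each fibre of $a$, the cover $R'\to D_z$ has four branch points, so $\cL$ has degree $-2$ there. A complex on $E$ vanishes if all its twists by $\Pic^0(E)$ are acyclic, and (2) follows. Proposition \ref{prop:crit} now gives a variety $Y$ with $\Db(Y)\cong\Db(X)$.

We claim that the dense open subset $\cX\setminus D$ of the smooth locus of $Y$ is simply connected. Away from four fibres, $\cX\to\PP^1$ is a bundle with fibre $A$, monodromy group $G$ and a zero section. So $\pi_1(\cX\setminus D)$ is generated by $H_1(A,\ZZ)$ and by loops in the section, which act on $H_1(A,\ZZ)$ through the monodromy. As $\{0\}\times C$ is transversal to $R$, the closure of the section is a $\PP^1$ disjoint from $D$. These loops are therefore trivial, and $\pi_1(\cX\setminus D)$ is a quotient of the coinvariants $H_1(A,\ZZ)_G$. Now $H_1(A,\ZZ)$ is a sum of two copies of the root lattice $A_2$. Its coinvariants vanish, because every root $\alpha$ equals $s_\alpha\beta-\beta$ for a suitable root $\beta$.

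It follows that $Y$ has simply connected smooth locus, and so has no non-trivial quasi-\'etale cover. Also $\cX$ is simply connected. Hence $H^1(Y,\cO_Y)=0$, and $H^2(Y,\cO_Y)=0$ by Serre duality. Thus $Y$ is irreducible Calabi--Yau.
\end{proof}

\subsection{The symmetric square of a K3 surface}

\begin{proof}[Proof of Theorem \ref{thm:ex}(2)]
Write $B=\PP^1$ for the base and $\Sigma\subset S$ for the section. The sheaf $\cP=\mathcal I_\Delta\otimes(\cO(\Sigma)\boxtimes\cO(\Sigma))$ on $S\times_BS$ is flat over both factors and Cohen--Macaulay. Viewed on $S\times S$, it defines an autoequivalence of $\Db(S)$ \cite{Bri}. We take $M=M'=S\times S$, $G=\mathfrak S_2$ and $\mathcal R=\cP\boxtimes\cP$. Then $\cX=\Hilb^2(S)$.

Let $D=\Hilb^2(S/B)\subset\cX$ be the divisor of subschemes contained in a fibre. It meets every exceptional curve of the Hilbert--Chow morphism. The fibres of $S\to B$ are integral Gorenstein curves of genus one. So the relative compactified Jacobian is $S$, and the Abel map is a $\PP^1$-bundle $a\colon D\to S$ \cite[\S8]{AK}. On a smooth fibre $C$ it is the sum map $\Sym^2C\to C$.

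To check (1), use $\Sym^2S\to\Sym^2B=\PP^2$ and the divisor of cycles meeting $\Sigma$. It is relatively ample, and it cuts out an ample section of $\Sym^2C\to C$. By \eqref{eq:ruled}, $2\vartheta|_D+K_D$ is pulled back from a divisor on $S$ of positive degree on the fibres. As these are integral, that divisor is relatively ample.

To check (2), put $\cL=(p_*\cO_{\wt M})^-|_D$. It has degree $-2$ on the fibres of $a$, as before. Let $\cQ=\cP_{13}\otimes\cP_{23}$ on $M\times S$. The objects $K_{(t,t)}$, $t\in S$, are the fibres of
\[
K=\bigl((p\times\id)_*(q\times\id)^*\cQ\bigr)^-\in\Db(\cX\times S).
\]
We claim that, up to a line bundle pulled back from $B$,
\begin{equation}\label{eq:arinkin}
K\cong\cL\otimes(a\times\id)^*\cP,
\end{equation}
the right hand side being a sheaf on $D\times_BS$. This is the case of two points of Arinkin's formula for the Poincar\'e sheaf \cite{Ari}, in a family. We give a direct proof.

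The sheaf $\cQ$ has local projective dimension at most two. The support of its pull-back is $q^{-1}(R)\times_BS$, where $R=S\times_BS$, and this has codimension two in $\wt M\times S$. So the derived pull-back is a Cohen--Macaulay sheaf of dimension four, and the same holds for $K$. The right hand side of \eqref{eq:arinkin} is such a sheaf as well. Let $S^\circ\subset S$ be the complement of the finitely many singular points of the fibres. The complement of $\cX\times S^\circ$ meets both supports in dimension at most two. It therefore suffices to prove \eqref{eq:arinkin} over $S^\circ$.

There $\cQ$ is a line bundle on $R\times_BS^\circ$, on which $G$ acts trivially over the diagonal. We have $q^*R=R'+\Xi$, where $\Xi$ is the exceptional divisor and $R'=p^*D$ is the universal subscheme over $D$. By \eqref{eq:RXi}, only $R'$ contributes to the anti-invariant part. On $R'\times_BS^\circ$, the bundle $\cQ$ is the equivariant pull-back of the norm $\overline\cQ$ of $\cP$ along $R'\to D$. So $K=\cL\otimes\overline\cQ$. The line bundles $\overline\cQ$ and $(a\times\id)^*\cP$ agree over the generic point of $B$, by the theorem of the square and the seesaw principle. The variety $D\times_BS^\circ$ is smooth with integral fibres over $B$, so they differ by a line bundle from $B$. This proves \eqref{eq:arinkin}.

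Consequently $H^*(\cF\otimes K_{(t,t)})=H^*(S,a_*(\cF|_D\otimes\cL)\otimes\cP_t)$. As $\cP$ defines an equivalence, (2) follows. Proposition \ref{prop:crit} gives a contraction $Y$ of $\Hilb^2(S)$ with $\Db(Y)\cong\Db(\Sym^2S)$. Its reflexive forms are the forms on $\Hilb^2(S)$, so they are generated by a symplectic form.

It remains to show that $\cX\setminus D$ is simply connected. The morphism $\cX\to\PP^2$ has general fibre $C_1\times C_2$, and the section $\Hilb^2(\Sigma)\cong\PP^2$ is disjoint from $D$. So $\pi_1(\cX\setminus D)$ is generated by loops in the two factors of a general fibre. For $y\in C_2$, the inclusion of $C_1\times\{y\}$ factors through
\[
S\setminus C_2\longrightarrow\cX\setminus D,\qquad x\longmapsto\{x,y\}.
\]
The group $\pi_1(S\setminus C_2)$ is normally generated by a meridian of $C_2$, which contracts in $\Sigma\setminus C_2\cong\CC$. So it is trivial. The same argument applies to the other factor.
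\end{proof}

\begin{remark}
Taking products with an abelian variety, one sees that being a quasi-\'etale quotient of an abelian variety fails to be a derived invariant in every dimension at least three. All our examples are singular in codimension two. We do not know whether the types and dimensions of the factors are derived invariants of varieties with terminal singularities. In particular, we do not settle the case of smooth Calabi--Yau manifolds left open in \cite{HNW}, where simple connectedness is known not to be invariant \cite{Schn}.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:J} for large blocks}\label{app}

We keep the notation of Section \ref{sec:main} and fix a large block $i$, attached to a representation $R$. The aim is to show that $N'$ acts on $\sH_i$ as it would for an abelian variety.

\subsection{A linear model}
For a $G$-module $W$, let $W_1$ and $W_2$ be the multiplicity spaces of $R$ and $R^*$. Let $\lambda(W_1,W_2)\subset(\bigwedge^2W)^G$ be the corresponding space in \eqref{eq:types}. Thus it is $\bigwedge^2W_1$, $\mathrm S^2W_1$ or $W_1\otimes W_2$, and we write $x\cdot y$ for the product. We also apply $\lambda$ to pairs of linear maps or sesquilinear forms. In the first two cases, objects with index $1$ and $2$ are understood to be equal. Put $m=\dim U_1$. As the block is large, $m\ge2$, and $m\ge4$ in the first case.

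Now let $W=U^*\oplus H^{1,0}(A)$. It acts on $H^*(A,\CC)$ by contraction and multiplication, and these operators anticommute. The anticommutator of $w$ with the conjugate of $w'$ is a scalar $\langle w,w'\rangle$. This is a $G$-invariant Hermitian form, of signature $(m,m)$ on $W_1$ and on $W_2$.

Let $\Omega_A$ and $\Omega_Z$ be the volume forms. They are $G$-invariant, being powers of the components of $\sigma$. As $P(X)=(H^*(A,\CC)\otimes P(Z))^G$, acting on $\bar\Omega_A\bar\Omega_Z$ identifies $\lambda(W_1,W_2)$ with a subspace
\[
\mathsf B\subset V(X),\qquad\text{which contains } T_i=\lambda\bigl((U^*)_1,(U^*)_2\bigr).
\]
Let $b=b_A+b_Z\in P(X)$ be of type $(1,1)$. Then $b_Z\bar\Omega_Z=0$. So multiplication by $e^b$ on $T_i$ is obtained by applying $\lambda$ to the graph map
\begin{equation}\label{eq:graph}
U^*\longrightarrow W,\qquad u\longmapsto(u,-u\inner b_A).
\end{equation}
The image of this map is Lagrangian, that is, equal to its orthogonal complement, if $b$ is real. It is definite if $b=zh$ with $z\notin\RR$, because $h_A$ is ample.

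\begin{lemma}\label{lem:model}
On $\mathsf B$, the form $Q$ is a positive multiple of $\lambda(\langle\,,\rangle,\langle\,,\rangle)$. Moreover, $\mathsf B$ is orthogonal to $N^kT_j$ for all $j\ne i$ and $k\ge0$.
\end{lemma}

\begin{proof}
We first show that the Todd term in \eqref{eq:Q} vanishes if $x_0=\tau\in T_i$. The class $\rho_*\td(\wt X)$ is the singular Todd class $\td(X)$. By \cite[Thm.\ 18.3]{Ful}, the cycle $\pi_*\td(A\times Z)-|G|\td(X)$ is supported on the branch locus of $\pi$, and $\td(A\times Z)=[A]\times\td(Z)$. So it suffices to show that $\tau$ vanishes on a resolution of every subvariety $A'\times Z'$ of codimension two which either has $Z'\ne Z$ or is a component of the fixed locus of some $g\ne1$.

If $Z'\ne Z$, this is clear, as $\tau$ is divisible by $\bar\Omega_Z$. Otherwise $g-1$ has rank two on $\Theta=H^0(A,\mathcal T_A)$. If $g$ acted non-trivially on $R$, this rank would be at least $m$, $2m$ and $2m$ in the three cases, hence at least four. So the isotypic parts of $\Theta$ for $R$ and $R^*$ are tangent to $A'$. Now
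\begin{equation}\label{eq:nu}
\bar\tau=\nu\inner\Omega_A\Omega_Z\quad\text{for some }\nu\in\lambda(\Theta_1,\Theta_2),
\end{equation}
and this form restricts to zero on $A'\times Z$.

Thus pairing with $\mathsf B$ involves only the K\"unneth component $H^*(A)\otimes\bar\Omega_Z$, and is computed there by $\chi_A$. In
\[
\chi_A(w_1w_2\bar\Omega_A,\ \bar w_3\bar w_4\Omega_A)
\]
move $w_1$ and $w_2$ to the right until they annihilate $\Omega_A$. The result is a constant times the Gram determinant of $(w_1,w_2)$ and $(w_3,w_4)$. So $Q$ is a multiple of the stated form. The multiple is positive, since $Q$ is positive on $e^{\sqrt{-1}h}T_i$ and the corresponding graph is definite.

If the block $j$ comes from $A$, then $N^kT_j$ lies in another summand of $(\bigwedge^2W)^G$, which is orthogonal to $\mathsf B$. If it comes from $Z$, then $N^kT_j$ has no component in $H^*(A)\otimes\bar\Omega_Z$.
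\end{proof}

\subsection{Images of line bundles}

\begin{lemma}\label{lem:ch}
Let $\cE\in\Perf(X)$ have rank $r\ne0$ and satisfy $\Ext^*(\cE,\cE)=H^*(X,\cO_X)\cdot\id$. Put $b=c_1(\cE)/r$. Then $\tau\ch(\cE)=r\tau e^b$ for all $\tau\in T_i$.
\end{lemma}

\begin{proof}
Write $\ch(\cE)=re^b(1+c+\cdots)$, with $c$ real of type $(2,2)$. We must show that $\tau c=0$; the higher terms annihilate $\tau$ for reasons of type.

Let $\wt\cE$ be the pull-back of $\cE$ to $A\times\wt Z$, where $\wt Z$ is an equivariant resolution. Then $\Ext^*(\wt\cE,\wt\cE)^G=\Ext^*(\cE,\cE)$. Let $\mathrm{at}_0$ be the trace-free part of the Atiyah class of $\wt\cE$, and consider
\[
U\oplus\Theta\longrightarrow\Ext^1(\wt\cE,\wt\cE),\qquad(\xi,v)\longmapsto\xi\cdot\id+v\inner\mathrm{at}_0.
\]
Up to an equivariant automorphism of the source, this is the action of $\HH^1(A)$. So the images anticommute, and on invariants we get an algebra homomorphism
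\[
\psi\colon\bigl(\textstyle\bigwedge^*(U\oplus\Theta)\bigr)^G\longrightarrow H^*(X,\cO_X).
\]
Taking traces, we see that $\psi$ is the identity on $(\bigwedge^2U)^G$ and zero on $(U\otimes\Theta)^G$. On $(\bigwedge^2\Theta)^G$ it is a non-zero constant times the map $\nu\mapsto\nu\inner c$.

Call an element $x_1\cdot x_2$ \emph{decomposable}, where we require $x_1=x_2$ in the symmetric case. Define the \emph{order} of a class $x$ of degree two as the largest $e$ with $x^e\ne0$. All non-zero decomposable elements have the same order $e$ in the exterior algebra. In $H^2(X,\cO_X)$ the order is additive over the blocks. On the block $i$ it is $e$ times the least number of decomposable summands.

Let $\nu=v_1\cdot v_2\in\lambda(\Theta_1,\Theta_2)$ and $x=x_1\cdot x_2\in\lambda(U_1,U_2)$ be decomposable. Then
\[
x+\psi(\nu)=\psi\bigl((x_1+v_1)\cdot(x_2+v_2)\bigr)
\]
has order at most $e$. Taking $x$ general shows that $\psi(\nu)$ lies in the block $i$. So $x+\psi(\nu)$ is decomposable for all $x$, including $x=0$. In a large block, the sum of a non-zero decomposable element and a general one is not decomposable. Hence $\psi(\nu)=0$.

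Thus $\nu\inner c=0$ for all $\nu\in\lambda(\Theta_1,\Theta_2)$. By \eqref{eq:nu} we get $\bar\tau c=\pm\Omega_A\Omega_Z\cdot(\nu\inner c)=0$. As $c$ is real, $\tau c=0$.
\end{proof}

\begin{lemma}\label{lem:lagr}
For every regular $\gamma\in\Gamma$ one has $\gamma|_{T_i}=\lambda(\varphi_1,\varphi_2)$, where the maps $\varphi_j\colon(U^*)_j\to W_j$ are injective with Lagrangian image. In particular $\sH_i\subset\mathsf B$.
\end{lemma}

\begin{proof}
Suppose first that $\gamma$ is induced by an autoequivalence $\Psi$. By Lemma \ref{lem:t}, the complex $\cE=\Psi(\cO_X)$ satisfies the assumptions of Lemma \ref{lem:ch}. For $\tau\in T_i$, taking the trace shows that $\Psi(\tau)=r^{-1}t_\gamma(\tau)\cdot\id_\cE$. Hence
\[
\gamma\tau=r^{-1}t_\gamma(\tau)\ch(\cE)=t_\gamma(\tau)e^b.
\]
So $\gamma t_\gamma^{-1}|_{T_i}$ is obtained by applying $\lambda$ to graph maps with Lagrangian image. This is a real Zariski closed condition, because the graph maps can be read off linearly from the component in $H^{1,d-1}$. By density in \eqref{eq:words}, it holds for all regular $\gamma$.

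It remains to write $t_\gamma|_{T_i}=\lambda(a_1,a_2)$. This follows from \eqref{eq:str} and a classical result (see \cite{BGL}). The identity component of the group of linear maps preserving up to a scalar the Pfaffian, the symmetric determinant or the determinant consists of the maps $x\mapsto a_1xa_2^{\mathrm t}$, with $a_1=a_2$ in the first two cases.
\end{proof}

\subsection{The proof}

\begin{lemma}\label{lem:n}
There are nilpotent skew-adjoint endomorphisms $n_j$ of $W_j$ such that $N'|_{\sH_i}$ is the restriction of the operator $\wt N(x\cdot y)=n_1x\cdot y+x\cdot n_2y$ on $\mathsf B$.
\end{lemma}

\begin{proof}
An injective map $\lambda(\varphi_1,\varphi_2)$ determines the $\varphi_j$ up to scalars. These maps form an orbit of $\mathrm{GL}(W_1)\times\mathrm{GL}(W_2)$, respectively of $\mathrm{GL}(W_1)$, and the orbit is closed in the space of injective maps $T_i\to\mathsf B$. Indeed, over a discrete valuation ring the exponents of the elementary divisors of $\lambda(\varphi_1,\varphi_2)$ are the pairwise sums of those of $\varphi_1$ and $\varphi_2$, taken over distinct indices in the alternating case. The sums can all be equal only if the exponents of each $\varphi_j$ are all equal.

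Let $\gamma$ be regular. Then $e^{sN'}\gamma|_{T_i}$ is injective for all $s\in\CC$, and Lemma \ref{lem:lagr} applies to it for almost all real $s$. Line bundles on the affine line are trivial and its units are constant. So we can write
\[
e^{sN'}\gamma|_{T_i}=\lambda\bigl(\varphi_1^\gamma(s),\varphi_2^\gamma(s)\bigr)
\]
with $\varphi_j^\gamma$ polynomial in $s$. For regular $\gamma,\delta$ and real $s$, consider the sesquilinear forms
\[
F_j^{\gamma\delta}(s)=\bigl\langle\varphi_j^\gamma(s)\,\cdot\,,\ \varphi_j^\delta(s)\,\cdot\,\bigr\rangle.
\]
They vanish for $\gamma=\delta$. As $e^{sN'}$ is an isometry, Lemma \ref{lem:model} shows that $\lambda(F_1^{\gamma\delta},F_2^{\gamma\delta})$ does not depend on $s$. Call $\gamma$ and $\delta$ \emph{transversal} if this form is non-degenerate. In that case $F_j^{\gamma\delta}(s)=f_j(s)F_j^{\gamma\delta}(0)$ for polynomials $f_j$ with $f_1f_2=1$. So the $F_j^{\gamma\delta}$ are themselves constant.

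By \eqref{eq:graph}, the elements $1$, $e^N$ and $e^{2N}$ are pairwise transversal. Hence the equations
\[
g_j(s)\varphi_j^\gamma(0)=\varphi_j^\gamma(s),\qquad\gamma=1,\ e^N,
\]
define unitary automorphisms $g_j(s)$ of $W_j$, polynomial in $s$. The same equation then holds for every regular $\gamma$ transversal to $1$ and $e^N$, since both sides have the same pairings with $\varphi_j^1(s)$ and $\varphi_j^{e^N}(s)$. These $\gamma$ form a non-empty Zariski open set in each family \eqref{eq:words}, so the spaces $\gamma T_i$ span $\sH_i$. Thus $e^{sN'}=\lambda(g_1(s),g_2(s))$ on $\sH_i$.

Differentiating at $s=0$ gives skew-adjoint $n_j$. Since $N'$ is nilpotent, we may replace them by the nilpotent parts of their Jordan decompositions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:J} for the block $i$]
The space $\sH_i$ contains $T_i+NT_i+N^2T_i$. By Lemmas \ref{lem:model} and \ref{lem:sign}(1), it is non-degenerate and its orthogonal complement in $\mathsf B$ is negative definite. So $\wt N$ vanishes on this complement. Also, $\sH_i$ is an $N'$-stable orthogonal summand of $\sH$ containing positive vectors. Lemma \ref{lem:sign}(3) for $Y$ now shows that $\wt N\ne0$, that its Jordan blocks have size one or three, and that
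\begin{equation}\label{eq:pos}
\im\wt N^2\subset I',\qquad Q(\wt Nx,\wt Nx)\ge0\quad\text{for all }x\in\mathsf B.
\end{equation}

We claim that all Jordan blocks of $n_1$ and $n_2$ have size two. If $W_1=W_2$, there are at least two Jordan blocks, as a single one would produce one of size at least five in $\mathsf B$. Two different Jordan blocks, of size $e_1$ in $W_1$ and $e_2$ in $W_2$, produce one of size $e_1+e_2-1$ in $\mathsf B$. Hence $e_1+e_2\in\{2,4\}$. If the claim fails, we may therefore assume that $n_1$ has a Jordan block of size three, and that all Jordan blocks of $n_2$ different from it have size one. In the symmetric case this produces a block of size five, which is impossible.

In the other two cases choose $x\in W_1$ with $\langle n_1x,n_1x\rangle\neq0$. We can find $y\in\ker n_2$ such that $\langle y,y\rangle$ has the opposite sign. This is clear in the tensor case, where $n_2=0$. In the alternating case we take $y$ in the orthogonal complement of the non-degenerate span of $x,n_1x,n_1^2x$. This complement is killed by $n_1$, and it is indefinite because $m\geq4$. Then the square of $\wt N(x\cdot y)=n_1x\cdot y$ is a positive multiple of $\langle n_1x,n_1x\rangle\langle y,y\rangle<0$. This contradicts \eqref{eq:pos} and proves the claim.

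It follows that $\im n_j\subset W_j$ is Lagrangian. Put
\[
J_i=\im\wt N^2=\lambda(\im n_1,\im n_2)\subset I'.
\]
Property (1) holds by Lemma \ref{lem:model}. For $z\notin\RR$, the graph \eqref{eq:graph} of $zh$ is definite, so it pairs perfectly with any Lagrangian subspace. Hence $Q$ pairs $e^{zN}T_i$ and $J_i$ perfectly. The determinant of this pairing is thus a non-zero polynomial in $z$, and (2) follows.
\end{proof}

\end{document}
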